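# Polishchuk's conjecture by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Morton-Ferguson's theorem that the localized Grothendieck group of a Kazhdan–Laumon category is spanned by objects of finite projective dimension. One inclusion–exclusion argument covers both the untwisted and the twisted monodromic case. The localizing polynomial as originally printed is too small. We correct its upper limit and show that the corrected limit is optimal.

## 1. Results

Let $G$ be a split semisimple group over $\mathbb F_q$ for which the construction of [KL] is defined, for example a simply connected one. Let $W$ be its Weyl group, $N=\ell(w_0)$, and $X=G/U$ over $\overline{\mathbb F}_q$. Sheaves have coefficients in $k=\overline{\mathbb Q}_\ell\cong\mathbb C$.

Write $\Phi_{zy}=\Phi_{zy^{-1}}$ for the Kazhdan–Laumon Fourier transforms. The category $\mathcal A$ consists of tuples $(A_y)_{y\in W}$ of perverse sheaves on $X$ with associative maps $\theta_{zy}:\Phi_{zy}A_y\to A_z$. For a rank one character sheaf $\mathcal L$ on $T$, the subcategory $\mathcal A^{\mathcal L}$ consists of the tuples in which each $A_y$ is $y\mathcal L$-monodromic.

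For $w\in W$ put $(FA)_y=\mathrm{Fr}^*A_{yw}$. For an $F$-stable category $\mathcal C$, let $\mathcal C^F$ be the category of objects equipped with an isomorphism $FA\cong A$. Its Grothendieck group is a $\mathbb Z[v^{\pm1}]$-module, where $v^{-1}$ is the twist $(\frac12)$.

Call an object *perfect* if it has finite projective dimension. As in [MF], and as the Kazhdan–Laumon pairing requires, Ext groups are taken after forgetting the $F$-structure. For monodromic objects they may be taken in either $\mathcal A$ or $\mathcal A^{\mathcal L}$; the proof is the same.

**Theorem 1.** *Put $p(v)=\prod_{i=1}^{2N}(1-v^{2i})$. Then $K_0(\mathcal C^F)[1/p]$ is spanned by classes of perfect objects of $\mathcal C^F$ in both of the following cases:*

- *(I) $\mathcal C=\mathcal A$ and $w=e$;*
- *(II) $\mathcal C=\mathcal A^{\mathcal L}$, for any $w$ and $\mathcal L$ with $\mathrm{Fr}^*(w\mathcal L)\cong\mathcal L$.*

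**Previous results.** Kazhdan and Laumon conjectured that $\mathcal A$ has finite cohomological dimension. Bezrukavnikov and Polishchuk disproved this [P, Appendix]. Polishchuk proposed (I), for a suitable localization, and proved it in types $A_1,A_2,A_3,B_2$. Braverman and Polishchuk [BP] treated quasi-regular $\mathcal L$. The general statements are Theorems 1.4 and 1.5 of Morton-Ferguson [MF], whose proofs are the only ones I know.

**A correction.** In [MF] the product defining $p$ stops at $N$. That version is false, already for $SL_3$. A factor of two is lost in the bound on the eigenvalues of the full twist: $\Phi_{w_0}^2$ multiplies the class of the constant sheaf by $v^{-4N}$.

**Proposition 2.** *If $G$ is almost simple of rank at least two, the upper limit $2N$ cannot be lowered, either in (I) or in (II).*

Since $p(q^{1/2})\ne0$, the correction does not affect the application to representations in [MF, §8].

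**What is new.** The proof of (I) in [MF] passes through Yokonuma–Hecke and monodromic Hecke algebras. Here it reduces to an elementary lemma on Hermitian matrices, and it is complete at the end of §4.

The proof of (II) in [MF] uses dg Barr–Beck–Lurie theory, the identification of character sheaves with the centre of the Hecke category, central structures on the full twist and on an averaged tilting sheaf, and the classification of character sheaves by cells. We use none of these. We work on the fixed space of $w$, where the relevant simple objects are constant tuples. The remaining inputs are the convolution rules for standard sheaves and Soergel's Endomorphismensatz.

We keep from [P, MF] the idea of combining an alternating sum with an equation for the full twist, and from [MF] the use of a big tilting sheaf.

Throughout, $H^i$ denotes perverse cohomology, $u=v^{-2}$, and
$$Q(t)=\prod_{i=1}^{2N}(t-u^i).$$
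Thus $Q(1)$ is $p$ times a unit.

## 2. Gluing over faces

Identify $y\in W$ with the $y^{-1}$-translate of the dominant chamber in $\mathfrak a=X_*(T)\otimes\mathbb R$. Then $y$ and $sy$ are adjacent for every simple reflection $s$. We use the following foundational facts from [KL, P].

**(F1)** The functor $\Phi_{zy}$ is right $t$-exact and has a right adjoint. It is convolution with a $G$-equivariant kernel on $X\times X$ that is perverse on the fibres of the projections. There are associative maps $\nu:\Phi_{zy}\Phi_{yx}\to\Phi_{zx}$, invertible when $y$ lies on a minimal gallery from $x$ to $z$.

**(F2)** Let $\pi_s:X\to G/[P_s,P_s]$ be the projection, with fibres $\mathbb A^2\setminus0$. Fourier inversion gives a triangle $\Phi_s^2\xrightarrow{\nu}\mathrm{id}\to\pi_s^!\pi_{s!}$ and an isomorphism $\Phi_s\pi_s^*\cong\pi_s^*[1](1)$.

For a face $g$ of the Weyl arrangement, let $\mathrm{st}(g)$ be the set of chambers whose closure contains $g$. Define $\mathcal C_g$ like $\mathcal C$, using only these indices.

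**(F3)** [P, §1.3] Objects of $\mathcal C_g$ have finite length. Each nonzero component of a simple object is simple and determines the object. All maps $\theta$ between its nonzero components are nonzero.

By (F1) and (F3), the *support* $\{y:A_y\neq0\}$ of a simple object contains every minimal gallery between two of its elements. It therefore forms a convex cone. Call a simple object *full* if its support is $\mathrm{st}(g)$.

We also use tuples of complexes with associative maps $\theta$ in the ordinary derived category. By right $t$-exactness, their perverse cohomology objects lie in $\mathcal C_g$. So an $F$-equivariant tuple has a class in $K_0(\mathcal C_g^F)$.

Write $g\le h$ if $g\subset\bar h$. Let $hf$ be the face reached by moving slightly from $h$ towards a face $f$. For a chamber $z$, the chamber $hz$ lies on a minimal gallery from $z$ to any chamber of $\mathrm{st}(h)$. Hence, for $g\le h$, the restriction $R_h$ from $\mathrm{st}(g)$ to $\mathrm{st}(h)$ has a left adjoint on tuples [P, §7.1]:
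$$(I_hA)_z=\Phi_{z,hz}A_{hz}.$$
Its structure maps are
$$\Phi_{z'z}\Phi_{z,hz}A_{hz}\xrightarrow{\nu}\Phi_{z',hz}A_{hz}\cong\Phi_{z',hz'}\Phi_{hz',hz}A_{hz}\xrightarrow{\theta}\Phi_{z',hz'}A_{hz'}.\tag{1}$$

**Lemma 3.**

- *(a) If $y$ is a chamber, every object of $\mathcal C_y$ is perfect.*
- *(b) If $A\in\mathcal C_h$ is perfect and $I_hA$ is perverse, then $I_hA$ is perfect.*
- *(c) If $h\subset\mathfrak a^w$, then $I_h$ induces a map $K_0(\mathcal C_h^F)\to K_0(\mathcal C_g^F)$ preserving the span of perfect objects.*

*Proof.* Cover $X$ by the $W$-translates of the big cell, with affine open embeddings $j$.

(a) For all perverse sheaves this follows from Beilinson's theorem [Be]. For monodromic ones, the Čech resolution reduces us to a product $Y\times T$. There they are perverse sheaves on $Y$ with $\dim T$ commuting nilpotent endomorphisms, so the cohomological dimension is again finite.

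(b) If $K$ is perverse, so is $\Phi_{zy}j_!j^*K$, by (F1) and Artin's vanishing theorem. Every $A\in\mathcal C_h$ is functorially a quotient of the *free* object $\bigoplus_{y,j}I_y(j_!j^*A_y)$, whose image under $I_h$ is perverse. The functors $\Phi_{zy}$ have bounded amplitude. Iterating and truncating therefore gives a finite functorial resolution of $A$ by objects with perverse image under $I_h$, all free except the last.

These resolutions compute the derived functor of $H^0I_h$, which is left adjoint to the exact functor $R_h$. Thus $\operatorname{Ext}^i(I_hA,B)=\operatorname{Ext}^i(A,R_hB)$ whenever $I_hA$ is perverse.

(c) The connecting maps of a short exact sequence commute with $\theta$ by [BBD, 1.1.9]. So the $H^iI_h$ form long exact sequences, and $I_h$ is defined on $K_0$. The resolution above is $F$-equivariant, and its free terms are perfect by (a) and (b). If $A$ is perfect, so is the last term. Now apply (b) to each term. ∎

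## 3. The reduction

Let $d$ be the order of $w$. Let $\mathcal B$ be one of our finite length categories with its autoequivalence $F$. Define $\bar K(\mathcal B)$ as the quotient of $K_0(\mathcal B^F)[1/p]$ by the span of the *traceless* objects
$$B\oplus FB\oplus\dots\oplus F^{r-1}B,\qquad r\mid d\text{ prime},\quad B\in\mathcal B^{F^r}.$$
This device is borrowed from Lusztig. For $w=e$ nothing is divided out.

A simple object of $\mathcal B^F$ is the sum of a finite $F$-orbit $\Omega$ of simple objects of $\mathcal B$. Hence $\bar K(\mathcal B)=\bigoplus_\Omega\bar K_\Omega$, and $\bar K_\Omega=0$ unless $|\Omega|$ is prime to $d$.

The functor $F^r$ is the one attached to $(w^r,q^r)$, and $w^r$ has smaller order than $w$. By induction on $d$, traceless classes lie in the localized span of perfect objects. **It therefore suffices to show that perfect objects span $\bar K(\mathcal C)$.**

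From now on $f,g,h$ denote faces contained in $\mathfrak a^w$. Call such a face *top* if it is open in $\mathfrak a^w$. Put $\bar K_g=\bar K(\mathcal C_g)$.

**Lemma 4.** *The restriction map $\bar K_g\to\bigoplus_{f\ge g\ \mathrm{top}}\bar K_f$ is injective. For top $f$, simple objects that are not full vanish in $\bar K_f$.*

*Proof.* Suppose $|\Omega|$ is prime to $d$. The support of a member of $\Omega$ is stable under $w^{|\Omega|}$, hence under $w$, and so is common to all members. Averaging an interior point of this convex cone over $\langle w\rangle$ shows that its interior meets $\mathfrak a^w$. The interior therefore meets a top face $f$, and the support contains $\mathrm{st}(f)$. Taking $g$ top gives the second claim.

By (F3), $R_f$ sends the simple objects it does not kill to pairwise distinct simple objects. It thus maps $\bar K_\Omega$ isomorphically to a summand of $\bar K_f$ to which no other orbit contributes. ∎

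For a top face $f\ge g$, let $f^-$ be the opposite top face, reached by moving from $g$ away from $f$. Put
$$Z_{g,f}=R_fI_{f^-}R_{f^-}I_f\in\operatorname{End}(\bar K_f).$$

**Proposition 5.** *Perfect objects span every $\bar K_g$, provided that:*

- ***(A)** they span $\bar K_f$ for every top face $f$;*
- ***(B)** $Q(Z_{g,f})R_f[A]=0$ whenever $f\ge g$ is top and $A\in\mathcal C_g^F$ is simple and not full.*

*Proof.* Use descending induction on $g$, starting from (A). Let $g$ be a face that is not top, and let $V\subset\bar K_g$ be the span of perfect objects. By Lemma 3, $V$ contains the image of $I_h$ for every $h>g$. Define
$$\iota=\sum_{h\ge g}(-1)^{\operatorname{codim}h}I_hR_h,$$
with codimension taken in $\mathfrak a^w$. For $w=e$ this is the Euler characteristic of Polishchuk's canonical complex. For every $a\in\bar K_g$ we have $\iota a\equiv(-1)^{\operatorname{codim}g}a$ modulo $V$. Hence
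$$Q(\iota^2)a\equiv Q(1)a\pmod V.\tag{2}$$

Fix a top face $f\ge g$. For $z\in\mathrm{st}(f)$ we have $hz=(hf)z$, so (1) gives $R_fI_hR_h=R_fI_{hf}R_{hf}$. Group the terms of $R_f\iota$ by the top face $f'=hf$.

The cone $f'$ is simplicial, so the faces $h$ with $g\le h\le f'$ correspond to sets of walls of $f'$ containing $g$. We have $hf=f'$ exactly when no wall in the set separates $f$ from $f'$. The signs therefore cancel unless every wall of $f'$ containing $g$ separates the two, that is, unless $f'=f^-$. (This cancellation is Witt's identity.) We obtain
$$R_f\iota=R_fI_{f^-}R_{f^-},\qquad R_f\iota^2=Z_{g,f}R_f.$$

If $A$ is simple and not full, (B) and Lemma 4 now give $Q(\iota^2)[A]=0$. By (2), $[A]\in V$.

For arbitrary $a$, the class $a-I_fR_fa$ is killed by $R_f$. It is therefore a combination of simple objects that are not full. Since $I_fR_fa\in V$, we get $a\in V$. ∎

As $\mathcal C=\mathcal C_{\{0\}}$, it remains to check (A) and (B).

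## 4. Case (I): Polishchuk's conjecture

Here top faces are chambers, so (A) is Lemma 3(a). The set $\mathrm{st}(g)$ is a coset $W_Jy$, and $Z_{g,f}$ is $Z=\Phi_{w_J}^2$, where $w_J$ is the longest element of $W_J$. By the braid relations, $Z$ commutes with $\Phi_s$ for $s\in J$.

**Lemma 6.** *On the Grothendieck group of Weil sheaves on $X$, we have $(\Phi_s^2-1)Q(Z)=0$ for $s\in J$.*

*Proof.* It suffices to prove the identity for kernels in $K_0(X\times X)$. Their classes are determined by trace functions over all finite extensions [La, 1.1.2]. After renaming $q$, we must prove it for the operators
$$(\Phi_s\varphi)(x)=q^{-1}\sum_{\pi_s(x')=\pi_s(x)}\psi(\langle x',x\rangle)\,\varphi(x')$$
on $\mathbb C[X(\mathbb F_q)]$, with $u=q^{-1}$. Here $\psi$ is the additive character defining the Fourier transform.

These operators are Hermitian, because the form is alternating. Also $\Phi_s^2=1-q^{-2}\Sigma_s$, where $\Sigma_s$ sums over the fibre of $\pi_s$. So the eigenvalues of $\Phi_s^2$ are $1$ and $q^{-2}$. A reduced word for $w_J$ gives
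$$Z=\Phi_{s_1}\cdots\Phi_{s_m}\Phi_{s_m}\cdots\Phi_{s_1},\qquad m\le N,\tag{3}$$
so $Z$ is positive definite.

Let $E$ be an eigenspace of $Z$, with eigenvalue $\lambda$. It is stable under each $\Phi_s$, $s\in J$, and
$$\lambda^{\dim E}=\prod_{i=1}^m\det(\Phi_{s_i}^2|E).$$
Thus $\lambda$ is a rational power of $q$ lying in $[q^{-2N},1]$. Moreover, $\lambda=1$ forces $\Phi_s^2|E=1$ for all $s\in J$. It remains to show that the exponent is an integer.

Galois conjugation only changes $\psi$, so every conjugate of $\lambda$ is positive. Since a power of $\lambda$ is rational, $\lambda$ is rational. So $\lambda=p_0^{-n}$ for an integer $n\ge0$, where $p_0$ is the characteristic.

Consider the lattice spanned by the $T(\mathbb F_q)$-eigenfunctions with values in $\overline{\mathbb Z}[1/q]$. Each $\Phi_s$ preserves it. On this lattice $\Sigma_s\equiv0\pmod{q-1}$, as one sees by summing first over dilations of the fibre. By (3), $Z\equiv1\pmod{q-1}$. Hence $q-1$ divides $p_0^n-1$, and $p_0^n$ is a power of $q$. ∎

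*Proof of (B).* Let $h$ be the wall between chambers $y$ and $sy$ of $\mathrm{st}(g)$. In $\bar K_h$, the class $R_h[A]-I_y[A_y]$ is a combination of simple objects with zero $y$-component. On the other component of such an object, $\nu:\Phi_s^2\to\mathrm{id}$ vanishes. By (F2), that component is a subobject of a pullback along $\pi_s$, hence is itself a pullback. So $\Phi_s^2-1$ acts on its class by the unit $u^2-1$, and Lemma 6 shows that $Q(Z)$ kills it. Therefore
$$Q(Z)[A_{sy}]=\Phi_sQ(Z)[A_y].$$
If one component of $A$ is zero, it follows that $Q(Z)$ kills all the $[A_y]$. ∎

This proves case (I).

## 5. Case (II)

### 5.1. Standard facts

Let $W^\circ$ be the Weyl group of the coroots on which $\mathcal L$ is trivial. Write $S^\circ$ for its simple reflections and $|x|$ for its length function.

Let $\mathcal E_y$ be the $(T,y\mathcal L)$-equivariant derived category of $X$. Its heart contains every simple $y\mathcal L$-monodromic perverse sheaf. We write convolution as an action on the left, with unit $\mathbf 1$.

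On $\mathcal E_y$, the functor $\Phi_{zy}$ is convolution with $\nabla_{zy}=\Phi_{zy}\mathbf 1$, and $\nu$ comes from maps of these kernels. The kernel $\nabla_{zy}$ is costandard, by the formula for the Fourier transform of a Kummer sheaf (cf. [BP, §2]). We use the usual convolution rules [LY, §§3–5].

**(H1)** The head $\epsilon:\nabla_{zy}\to M_{zy}$ is the minimal simple object of its block and has multiplicity one. Convolution with $M_{zy}$ is a $t$-exact equivalence, and $M_{zy}M_{yx}\cong M_{zx}$. Across a wall that does not belong to $W^\circ$, we have $\nabla_{zy}=M_{zy}$. The non-minimal simple objects generate a two-sided triangulated ideal.

**(H2)** The block $\mathcal H$ of $\mathbf 1$ at $y=e$ has standard, costandard and simple objects $\Delta_x,\nabla_x,L_x$ for $x\in W^\circ$. We have $\nabla_x^{-1}\cong\Delta_{x^{-1}}$, and $\nabla_x\nabla_{x'}\cong\nabla_{xx'}$ when lengths add. For $s\in S^\circ$ there is an exact sequence $0\to L_s\to\nabla_s\to\mathbf 1\to0$.

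Call a perverse sheaf $K$ *$s$-degenerate* if $\nabla_sK\cong K[1]$. All constituents of $L_xK'$, for any $K'$, are $s$-degenerate when $sx<x$.

Over a field of definition of $\mathcal L$, normalize $\nabla_s\to\mathbf 1\to\Delta_s$ to commute with Frobenius. The computation on $\mathbb P^1$ then gives
$$\operatorname{Hom}(\Delta_s,\nabla_s)=k(1),\qquad \nabla_sK=K[1](1)\ \text{ for $s$-degenerate }K.\tag{4}$$

We also use Soergel's Endomorphismensatz [So]. See [Go] for its form for monodromic sheaves and [E, §3] for the étale setting. It holds for every connected reductive group.

**(S)** Let $\mathcal O$ be the block of $\mathbf 1$ among perverse sheaves on $G/U$ that are $(B,\mathcal L)$-equivariant for left translation. It is a highest weight category with the objects $\Delta_x,\nabla_x,L_x$, and its Ext groups are those of the equivariant derived category. The projective cover $P$ of $\mathbf 1$ is tilting, with each $\Delta_x$ occurring once. The logarithm of right $T$-monodromy identifies $\operatorname{End}P$ with the coinvariant algebra of $W^\circ$ on $\mathfrak t=X_*(T)\otimes k$.

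### 5.2. Constant tuples

Let $Y$ be a product of costandard kernels and $L$ a non-minimal simple object. By (H1),
$$\operatorname{Hom}(Y,L)=\operatorname{Hom}(\mathbf 1,H^0(Y^{-1}L))=0.$$
So the head of $H^0Y$ is its unique minimal constituent, and we get a rigidity property:

**(R)** *A map from $Y$ to a costandard kernel is determined by its composite with $\epsilon$.*

By (F2), $\nu$ is invertible modulo the ideal in (H1). It therefore induces isomorphisms of heads $M_{zy}M_{yx}\cong M_{zx}$. These inherit associativity and compatibility with Frobenius from $\nu$. Use them to identify every $\mathcal E_y$ with $\mathcal E=\mathcal E_e$. This has three effects.

- The kernel $\nabla_{zy}$ becomes $\nabla_x$, where $x\in W^\circ$ is the relative position of the $W^\circ$-chambers containing $z$ and $y$. It has an *augmentation* $\epsilon:\nabla_x\to\mathbf 1$, and $\nu$ preserves augmentations.
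- Each functor $\mathrm{Fr}^*:\mathcal E_{yw}\to\mathcal E_y$ becomes the same $t$-exact autoequivalence $\phi=\mathrm{Fr}^*M_{we}$. Its power $\phi^d$ is the ordinary Frobenius over $\mathbb F_{q^d}$.
- Conjugation by $\phi$ acts on $\mathcal H$. It also acts on $\mathcal O$, since $M_{we}$ is the kernel of $\Phi_m$ for the shortest $m\in wW^\circ$. It acts on labels through an element $\sigma\in W$ permuting the simple coroots of $W^\circ$, and on monodromy operators by $q^{-1}\sigma$. The power $\sigma^d$ fixes all labels.

For $K\in\mathcal E$, let $\underline K$ be the tuple on $\mathrm{st}(g)$ with every component equal to $K$ and with structure maps $\epsilon$. This construction commutes with perverse cohomology, and $F\underline K=\underline{\phi K}$. It induces a map $\bar K(\mathcal E)\to\bar K_g$, where $\bar K(\mathcal E)$ is formed from the heart of $\mathcal E$ and $\phi$.

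Let $J(g)\subset S^\circ$ be the type of the $W^\circ$-face containing $g$. It is $\sigma$-stable. Let $x_g$ be the longest element of the subgroup it generates.

**Lemma 7.** *Let $K$ be a nonzero component of a simple object $A\in\mathcal C_g$. Then $A$ is full if and only if $K$ is $s$-degenerate for no $s\in J(g)$. In that case $A\cong\underline K$.*

*Proof.* By (F3), $A$ is a constituent of $\underline K$. So $A$ is full exactly when $\underline K$ is simple, that is, when all its structure maps between adjacent chambers are nonzero. These maps are identities or the augmentations $\nabla_sK\to K$, and precisely the $s\in J(g)$ occur. By (H2), such an augmentation vanishes exactly when $K$ is $s$-degenerate. ∎

In particular, every full simple object of $\mathcal C_g^F$ is $\underline K$ for a simple $\phi$-equivariant object $K$.

### 5.3. The full twist

For $x\in W^\circ$ fixed by $\sigma$, give $\nabla_x$ the unique $\phi$-structure preserving its augmentation. Its class $T_x\in\bar K(\mathcal H)$ acts on $\bar K(\mathcal E)$. By (R), $T_xT_{x'}=T_{xx'}$ when lengths add.

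Recall that $(W^\circ)^\sigma$ is a Coxeter group. Its generators $t$ are the longest elements of the subgroups generated by the $\sigma$-orbits in $S^\circ$, and $|\cdot|$ is additive along its reduced words [Lu, Chapter 16].

**Lemma 8.** *Each such generator satisfies $(T_t-1)(T_t+u^{|t|})=0$.*

*Proof.* For $\sigma x=x$, let $\lambda_x$ be the eigenvalue of $\phi$ on the line $\operatorname{Hom}(\Delta_x,\nabla_x)$, where $\Delta_x=\nabla_{x^{-1}}^{-1}$. Convolving (4) along a reduced word gives $\lambda_x^d=q^{-d|x|}$. We claim that $\lambda_x=q^{-|x|}$.

Choose an isomorphism $\phi P\cong P$ compatible with $P\to\mathbf 1$. The maps $\nabla_x\to\mathbf 1\to\Delta_x$ identify both $\operatorname{Hom}(P,\nabla_x)$ and $\operatorname{Hom}(P,\Delta_x)$ with $k$. In the standard filtration of $P$, ordered by length, the multiplicity space of $\Delta_x$ is
$$\operatorname{Hom}(P,\nabla_x)^*\otimes\operatorname{Hom}(\Delta_x,\nabla_x).$$
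Applying $\operatorname{Hom}(P,-)$ to this filtration gives $\operatorname{tr}(\phi,\operatorname{End}P)=\sum_{\sigma x=x}\lambda_x$.

On the other hand, $\sigma$ permutes the Schubert basis of the coinvariant algebra. By (S), the same trace equals $\sum_{\sigma x=x}q^{-|x|}$. Since $|\lambda_x|=q^{-|x|}$, equality in the triangle inequality proves the claim.

The constituents of $\nabla_t$ and $\Delta_t$ are labelled by elements $x\le t$. Only $e$ and $t$ are fixed by $\sigma$, and each occurs once. The other constituents vanish in $\bar K(\mathcal H)$. By the claim, the socle of $\nabla_t$ is the head of $\Delta_t$ twisted by $(|t|)$. Hence $T_t-1=u^{|t|}(T_t^{-1}-1)$, which is the stated relation. ∎

**Lemma 9.** *Let $K$ be a simple $\phi$-equivariant object with a summand that is $s$-degenerate for some $s\in J(g)$. Then $Q(T_{x_g}^2)[K]=0$ in $\bar K(\mathcal E)$.*

*Proof.* By Lemma 8, the $T_t$ with $t\le x_g$ satisfy the relations of a Hecke algebra over $\mathbb Z[u^{\pm1}]$. We first show that in this abstract algebra
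$$(T_t-1)Q(T_{x_g}^2)=0.\tag{5}$$

We use Springer's determinant argument [GP, 9.2.2], as in Lemma 6. The algebra is semisimple over $\overline{\mathbb C(u)}$. On a simple module of dimension $n$, the central element $T_{x_g}^2$ acts by a scalar $\lambda$. Taking determinants gives $\lambda^n=u^b$ with $0\le b\le2Nn$, and $b=0$ only if every $T_t$ acts by $1$. At $u=1$ the algebra becomes a group algebra in which $T_{x_g}^2=1$. So $\lambda$ and all its conjugates over $\mathbb C(u)$ specialize to $1$. This forces $\lambda=u^i$ with $i$ an integer, proving (5).

Now let $\Omega$ be the orbit underlying $K$. We may assume that $|\Omega|$ is prime to $d$. The set of $s$ for which a member of $\Omega$ is degenerate is then $\sigma$-stable and common to all members. So it contains a $\sigma$-orbit in $J(g)$, with longest element $t$.

By (4) applied to $\phi^d$, the object $\nabla_tK$ is $K[|t|](|t|)$ with its $\phi$-structure multiplied by a root of unity. Thus $T_t^m[K]=u^{m|t|}[K]$ for some $m\ge1$, and (5) gives
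$$(1-u^{m|t|})\,Q(T_{x_g}^2)[K]=0.$$
Before localization, $\bar K(\mathcal E)$ is graded by the absolute value of the scalar in the $\phi$-structure, and $u$ has nonzero degree. So multiplication by $1-u^{m|t|}$ is injective. ∎

### 5.4. Proof of (B)

Let $f,f^-$ be opposite top faces at $g$. For every $z\in\mathrm{st}(f^-)$ we have $\nabla_{z,fz}=\nabla_x$ with the same element $x=x_gx_f$. Indeed, the chamber opposite to $z$ in $\mathrm{st}(g)$ is opposite to $fz$ in $\mathrm{st}(f)$.

So all components of $R_{f^-}I_f\underline K$ equal $\nabla_xK$. Its structure maps (1) and its $F$-structure come from maps of kernels that preserve augmentations. By (R),
$$R_{f^-}I_f\underline K=\underline{\nabla_xK}.$$

Next, every constituent of the cone of $\nabla_{x_f}K\to K$ is $s$-degenerate for some $s\in J(f)$. Lemmas 4 and 7 give $[\underline K]=[\underline{\nabla_{x_f}K}]$ in $\bar K_f$. Since $T_xT_{x_f}=T_{x_g}$, we get
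$$R_{f^-}I_f\,\underline a=\underline{T_{x_g}a},\qquad Z_{g,f}\,\underline a=\underline{T_{x_g}^2a}\qquad(a\in\bar K(\mathcal E)).$$

Let $A\in\mathcal C_g^F$ be simple and not full, with $R_f[A]\ne0$. By Lemmas 4 and 7, $R_fA=\underline K$ with $K$ as in Lemma 9. That lemma gives $Q(Z_{g,f})R_f[A]=0$. ∎

### 5.5. Proof of (A)

Let $f$ be top. By Lemmas 4 and 7, it suffices to treat a full simple object $\underline K\in\mathcal C_f^F$.

The set $\mathrm{st}(f)$ is a coset of the Weyl group of a standard Levi subgroup. For $y\in\mathrm{st}(f)$, let $P_y$ be the object (S) for this Levi subgroup and $y\mathcal L$, extended by zero to $X$. Define a tuple on $\mathrm{st}(f)$ by
$$\mathsf P(K)=I_y(P_yK).$$

*The object $\mathsf P(K)$ is perfect and admits an $F$-structure.* By adjunction and (H1), $\operatorname{Hom}^\bullet(\Phi_{zy}P_y,L)$ vanishes for non-minimal simple $L$, and is $k$ for $L=M_{zy}$. So $\Phi_{zy}P_y$ is the projective cover $P_zM_{zy}$ of $M_{zy}$.

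For a simple reflection $s$ of the Levi subgroup, $\pi_s^!\pi_{s!}P_z$ has only non-minimal constituents. The unit map from $P_z$ to it is therefore zero, so $\pi_{s!}P_z=0$. By (F2), all the maps $\nu$ are invertible on $P_y$.

It follows that $\mathsf P(K)\cong I_z(P_zK)$ for every $z\in\mathrm{st}(f)$, and hence $F\mathsf P(K)\cong\mathsf P(\phi K)$. Choosing such isomorphisms for the simple summands of $K$ gives an $F$-structure on $\mathsf P=\mathsf P(K)$. Convolution with a tilting sheaf is $t$-exact, so $\mathsf P$ is perverse. By Lemma 3 it is perfect.

*Its class.* Logarithmic monodromy gives an action of $\operatorname{Sym}\mathfrak t$ on every object of $\mathcal C_f$, and $F$ transforms $\mathfrak t$ by $q^{-1}w^{\pm1}$. By (S), the action on $\mathsf P$ factors through the coinvariant algebra $C$ of the stabilizer of $f$ in $W^\circ$. Let $\mathfrak m$ be the maximal ideal of $C$.

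Applying $\operatorname{Hom}(P_y,-)$ shows that, modulo non-minimal simple objects,
$$P_y/\mathfrak mP_y\cong\mathbf 1,\qquad C\otimes(P_y/\mathfrak mP_y)\xrightarrow{\ \sim\ }\operatorname{gr}_{\mathfrak m}P_y.$$
Now convolve with $K$. Non-minimal objects contribute only constituents that are $s$-degenerate for some $s\in J(f)$. So, modulo simple objects that are not full, $\mathsf P/\mathfrak m\mathsf P\cong\underline K$ and the natural map $C\otimes\underline K\to\operatorname{gr}_{\mathfrak m}\mathsf P$ is an isomorphism. Rescale the $F$-structure on $\mathsf P$ so that it induces the given one on $\underline K$. Then
$$[\mathsf P]=[C]\,[\underline K]\quad\text{in }\bar K_f.$$
Here $[C]\in\mathbb Z[k^\times]$ records the eigenvalues of $F$. This ring acts by rescaling $F$-structures, which preserves perfect objects.

*The factor $[C]$ is invertible.* By Chevalley's theorem, $\operatorname{Sym}\mathfrak t\cong C\otimes C'\otimes(\operatorname{Sym}\mathfrak t)^W$ as graded $\langle w\rangle$-modules, with $C'$ finite-dimensional. The Koszul complex gives
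$$[C]\,[C']\sum_i(-1)^i[\Lambda^i\mathfrak t]=\prod_j(1-u^{d_j}),$$
where the $d_j$ are the degrees of $W$. Since $d_j\le N+1\le2N$, the right side is a unit after localization. So $[\underline K]$ lies in the span of perfect objects. ∎

This completes the proof of Theorem 1.

## 6. Proof of Proposition 2

We adapt the computation of Bezrukavnikov and Polishchuk. Take $w=e$, and in case (II) take $\mathcal L$ trivial. Let $c$ be the constant perverse sheaf on $X$. Let $E_z$ be the object with component $c$ at $z$ and zero elsewhere. Suppose that
$$a(v)[E_e]=\sum_i n_i[A_i],$$
with $a\in\mathbb Z[v^{\pm1}]$, $n_i\in\mathbb Z$, and each $A_i$ perfect.

For perfect $A$, let $\chi(A,B)\in\mathbb Z[v^{\pm1}]$ be the Euler characteristic of $\operatorname{Ext}^\bullet(A,B)$. Here a Frobenius eigenvalue $q^{n/2}$ counts as $v^n$, and other eigenvalues are ignored. Put $b_z=\sum_in_i\chi(A_i,E_z)$.

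Dually to Lemma 3, $R_y$ has a derived right adjoint whose components are the right adjoints of the $\Phi_{yz}$. By the Verdier dual of (F2), it sends $c$ to a complex of class $\sum_z(-v^2)^{\ell(zy^{-1})}[E_z]$. Adjunction and the cohomology of $G/U$ give, for every $y$,
$$\sum_z(-v^2)^{\ell(zy^{-1})}\,b_z=\delta_{y,e}\;a(v^{-1})\prod_j(1-v^{2d_j}).\tag{6}$$

For $SL_3$, summing over $y$ gives
$$(1-v^2)(1-v^2+v^4)\sum_zb_z=a(v^{-1})(1-v^4)(1-v^6).$$
So $1-v^2+v^4$ divides $a$. It divides no power of $(1-v^2)(1-v^4)(1-v^6)$, which is the polynomial printed in [MF].

In general, choose $v_0$ with $v_0^2$ a primitive $2N$-th root of unity. For irreducible $W$, Varchenko's determinant formula [V, PR] shows that $1-t^{2N}$ divides $\det(t^{\ell(zy^{-1})})_{y,z}$. So the matrix in (6) is singular at $v_0$. It commutes with right translations of $W$, so its image does not contain $(\delta_{y,e})_y$. In rank at least two, $d_j<2N$ for all $j$, and (6) forces $a(v_0^{-1})=0$. No product of factors $1-v^{2i}$ with $1\le i<2N$ vanishes there. ∎
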